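# Statistical inference for rough volatility with price feedback: Beyond the rate $n^{-1/(4H+2)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a rough volatility is independent of the noise driving the price, its Hurst index $H$ can be estimated from $n$ prices at the rate $n^{-1/(4H+2)}$ and no faster. We determine what happens when volatility is generated, partly or entirely, by the price itself. For the quadratic rough Heston model we prove local asymptotic mixed normality at the rate $n^{-1/2}$, for all six parameters and every $H\in(0,1/2)$, and we give an explicit efficient estimator. For log-normal rough volatility with correlation $\rho$ we prove that the minimax rate is
$$n^{-1/(4H+2)}\big(1-\rho^2+n^{-2H}\big)^{H/(2H+1)},$$
uniformly over $\rho\in[-1,1]$, and that one estimator attains it adaptively. At perfect correlation this gives the new rate $n^{-(1+4H^2)/(4H+2)}$.

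**Keywords:** rough volatility, leverage, path-dependent volatility, minimax optimality, Malliavin calculus.

## 1. Introduction

### 1.1. Rough volatility and price feedback

A rough volatility model [9] describes a log-price
$$S_t=S_0+\int_0^t\sigma_r\,dB_r \tag{1}$$
whose volatility has the local regularity of a fractional Brownian motion with index $H<1/2$. In the versions used in practice, much or all of the volatility is produced by past price moves. Write $\alpha=H+1/2$ and $K_H(t)=t^{\alpha-1}/\Gamma(\alpha)$ for $t>0$. One standard example is the log-normal, or rough Bergomi, dynamics [1]:
$$\log\sigma_t^2=Y_t=\mu+\eta\int_0^tK_H(t-r)\,dW_r,\qquad W=\rho B+\bar\rho B^\perp,\quad \bar\rho=\sqrt{1-\rho^2}, \tag{2}$$
where $B^\perp$ is a Brownian motion independent of $B$. Another is the quadratic rough Heston model:
$$\sigma_t^2=\nu+X_t^2,\qquad X_t=x+\int_0^tK_H(t-r)\big(\eta\,dS_r+\kappa\,dr-\lambda(X_r-x)\,dr\big). \tag{3}$$

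Equity calibrations of (2) give $\rho$ close to $-1$. Model (3) has no noise other than $B$. Up to an affine change of variable, it is the six-parameter model that Gatheral, Jusselin and Rosenbaum [10] fitted to SPX and VIX smiles together. Guyon and Lekeufack [15] argue from data that volatility is mostly a function of the price path.

We observe $S_0,S_{1/n},\dots,S_1$ and ask how well $H$ can be estimated in these two models.

### 1.2. Inference for rough volatility in the literature

Our starting point is the theorem of Chong, Hoffmann, Liu, Rosenbaum and Szymanski [4]. Building on Gloter and Hoffmann [11], they prove that $n^{-1/(4H+2)}$ is the minimax rate when the log-volatility is a fractional Brownian motion independent of $B$. Their companion paper [5] allows leverage in a semiparametric model and gives a central limit theorem at the same rate. Other estimators appear in [2, 7]. Efficiency for fractional Brownian motion in additive noise is studied in [25], and estimation of the leverage effect for known $H$ in [3]. To our knowledge, no faster estimator of $H$ was known in (2) or (3), and no information bound was known for a purely price-driven rough model.

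In discrete-time ARCH models the volatility can be computed from past observations, and quasi-likelihood estimation is available even with long memory [14]. Such models are not statistically equivalent to their diffusion limits [26]. Our models differ from ARCH models because the volatility also depends on the price between observations. Discretising a rough model leaves errors of order $n^{-H}$ [8, 20, 23], which is far larger than $n^{-1/2}$. The issue is whether these errors destroy information.

### 1.3. Results of the paper

We obtain three different optimal rates.

| Model | Optimal rate for $H$ |
|---|---|
| Log-normal, fixed $\rho\in(-1,1)$ | $n^{-1/(4H+2)}$, as in [4] |
| Log-normal, $1-\rho^2=O(n^{-2H})$ | $n^{-(1+4H^2)/(4H+2)}$ |
| Quadratic rough Heston | $n^{-1/2}$ |

**The quadratic rough Heston model.** Theorems 1 and 2 give the exact information bound and an estimator attaining it. We feed the sampled price, as a step function, through the singular kernel and integrate the resulting variance in continuous time. The error is then $o(n^{-1/2})$ for every $H$, and no iterated bias correction is needed.

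**The log-normal model.** Theorems 3 and 4 give matching bounds over the whole range $-1\le\rho\le1$, including the transition between the first two rows.

For the upper bound, we regard the energy levels of [4] as payoffs and hedge them by trading the asset. Subtracting the hedge preserves the mean and removes the replicable part of the sampling error.

For the lower bound, we perturb the Brownian path inside each sampling interval without changing any observed price. Because $H<1/2$, these perturbations can steer the volatility. We use them as a feedback control that conceals a change of $H$.

Several tools are borrowed:

- scores as Gaussian divergences, from Gobet [12];
- damping a perturbation by a shift of the noise, from Hairer and Mattingly [16];
- the least favourable direction in $(H,\eta)$, from [11];
- martingale control variates [21], ARCH-type filters [19] and matching of exact moments [13].

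**Organisation of the paper.** Sections 2 and 3 state the results for the two models, and Section 4 discusses them. The proofs are in Sections 5 to 7. Appendix A contains an integration by parts lemma used in both lower bounds.

**Notation.** Set $t_i=i/n$, call $T_i=(t_{i-1},t_i]$ a *cell*, and write $\Delta_iS=S_{t_i}-S_{t_{i-1}}$ and $\xi_i=\sqrt n\,\Delta_iB$. Kernels vanish on $(-\infty,0]$, and $(k*dS)_t=\int_0^tk(t-r)\,dS_r$. Throughout, $H\in[H_-,H_+]\subset(0,1/2)$ and $\gamma=H_-/2$.

The norm of $L^p(\mathbb P)$ is $\|\cdot\|_p$, and $|\cdot|_2$ is the $L^2$ norm for Lebesgue measure. With $(\mathcal F_t)$ the Brownian filtration, $\mathbb E_i$ and $\|\cdot\|_{p,i}$ are the expectation and the norm conditional on $\mathcal F_{t_{i-1}}$. Constants $C,c>0$ are uniform over the parameter set, $C$ may depend on $p$, and $n$ is large. *Overwhelming probability* means $1-O(n^{-q})$ for every $q$. Other notation is local to each proof section.

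Let $M,M'$ be Brownian martingales with integrands $a,a'$, and let $f$ be deterministic. For $p\ge2$, the Burkholder–Davis–Gundy (BDG) and Minkowski inequalities give
$$\Big\|\int f\,dM\Big\|_p^2\le C\int f^2\|a_r\|_p^2\,dr,\qquad \Big\|\iint_{r\ne r'}f\,dM_r\,dM'_{r'}\Big\|_p^2\le C\iint f^2\|a_r\|_{2p}^2\|a'_{r'}\|_{2p}^2\,dr\,dr'. \tag{4}$$
The double integral denotes the sum of the two iterated Itô integrals.

## 2. The quadratic rough Heston model

### 2.1. Model and notation

Consider (1) and (3). The parameter $\theta=(H,\eta,\lambda,\kappa,x,\nu)$ lies in a compact box $\Theta$ on which $\eta>0$, $\nu>0$ and $x\neq0$. Solving the linear equation in (3) gives
$$X=f_\theta+k_\theta*dS,\qquad k_\theta(t)=\eta\,t^{\alpha-1}E_{\alpha,\alpha}(-\lambda t^\alpha),\qquad f_\theta(t)=x+\frac\kappa\eta\int_0^tk_\theta,$$
where $E_{\alpha,\alpha}(z)=\sum_{j\ge0}z^j/\Gamma(\alpha j+\alpha)$. On $(0,1]$, the kernel and each of its derivatives in $\theta$ satisfy
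$$|k(t)|\le Ct^{\gamma-1/2},\qquad |k'(t)|\le Ct^{\gamma-3/2}. \tag{5}$$
The function $\varsigma(z)=\sqrt{\nu+z^2}$ has bounded derivatives of every positive order. Standard Picard iteration (see [6]) gives a unique strong solution. It is smooth in $\theta$ and in the Malliavin sense, and the solution and these derivatives have moments of all orders.

For a trial value $\vartheta\in\Theta$, whose components carry primes, put
$$X^\vartheta=f_\vartheta+k_\vartheta*dS,\qquad V^\vartheta=\nu'+(X^\vartheta)^2.$$
These processes are defined pathwise and are smooth in $\vartheta$, because
$$(k*dS)_t=k(t)(S_t-S_0)+\int_0^tk'(t-r)(S_r-S_t)\,dr.$$
Let $\nabla$ be the gradient in $\vartheta$ *with the price path held fixed*. We omit $\vartheta$ at the true value, so that $V=\sigma^2$. Define
$$I=\frac12\int_0^1\frac{\nabla V_t\,\nabla V_t^\top}{V_t^2}\,dt,\qquad M_n=\frac1{\sqrt n}\sum_{i=1}^n\frac{\nabla V_{t_{i-1}}}{2V_{t_{i-1}}}(\xi_i^2-1).$$

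### 2.2. Minimax lower bound

Let $\mathbb P^n_\theta$ be the law of the observations.

**Theorem 1.** *Let $\theta$ be interior to $\Theta$. Under $\mathbb P_\theta$, the matrix $I$ is almost surely invertible, and for every $v\in\mathbb R^6$,*
$$\log\frac{d\mathbb P^n_{\theta+v/\sqrt n}}{d\mathbb P^n_\theta}=v^\top M_n-\frac12v^\top Iv+o_{\mathbb P}(1).$$
*Moreover, $M_n$ converges stably to $I^{1/2}\mathsf N$, where $\mathsf N$ is standard Gaussian and independent of $I$.*

This is local asymptotic mixed normality. By the convolution and local minimax theorems [18], $n^{-1/2}$ is a lower rate for every component of $\theta$, and $I^{-1/2}\mathsf N$ is the optimal limit law.

### 2.3. Construction of an efficient estimator

For all $t\in[0,1]$, not only at grid points, set
$$\widehat X^\vartheta_t=f_\vartheta(t)+\sum_{t_i<t}k_\vartheta(t-t_i)\Delta_iS,\qquad \widehat V^\vartheta_t=\nu'+(\widehat X_t^\vartheta)^2,\qquad \Psi_n(\vartheta,t)=\sum_{t_i\le t}(\Delta_iS)^2-\int_0^t\widehat V_r^\vartheta\,dr.$$
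Let $\widetilde\theta_n$ minimise $|\Psi_n(\vartheta,\cdot)|_2$ over $\Theta$. Write $\mathsf m(g)_t=\log n\int_{(t-1/\log n)_+}^tg_r\,dr$ for a backward moving average. With $\widehat g^\vartheta=\nabla\widehat V^\vartheta/(2(\widehat V^\vartheta)^2)$, define
$$\mathcal S_n(\vartheta)=\sqrt n\int_0^1\mathsf m(\widehat g^\vartheta)_t\,\Psi_n(\vartheta,dt),\qquad I_n(\vartheta)=\int_0^1\mathsf m(\widehat g^\vartheta)_t(\nabla\widehat V_t^\vartheta)^\top dt.$$
Our estimator is
$$\widehat\theta_n=\widetilde\theta_n+n^{-1/2}I_n(\widetilde\theta_n)^{-1}\mathcal S_n(\widetilde\theta_n),$$
with the correction omitted if the matrix is singular.

**Theorem 2.** *For $\theta$ interior to $\Theta$, we have $I_n(\widetilde\theta_n)\to I$ in probability and*
$$\sqrt n(\widehat\theta_n-\theta)=I^{-1}M_n+o_{\mathbb P}(1)\longrightarrow I^{-1/2}\mathsf N\quad\text{stably}.$$
*In particular, $\widehat\theta_n$ is asymptotically efficient.*

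## 3. The log-normal model with leverage

### 3.1. Model and notation

Consider (1) and (2), with $\mu\in\mathbb R$ and
$$\theta=(H,\eta,\rho)\in\mathcal D=[H_-,H_+]\times[\eta_-,\eta_+]\times[-1,1],\qquad\eta_->0.$$
Define
$$\epsilon_n=\bar\rho+n^{-H},\qquad h_n=(n\epsilon_n^2)^{-1/(2H+1)},\qquad v_n(\theta)=n^{-1/(4H+2)}\epsilon_n^{2H/(2H+1)}.$$
Then
$$v_n=\epsilon_n\sqrt{h_n}=(nh_n^{2H})^{-1/2}. \tag{6}$$

### 3.2. Minimax lower bound

**Theorem 3.** *Fix $\mu$, a nonempty open set $\mathcal O\subset[H_-,H_+]\times[\eta_-,\eta_+]$ and any sequence $\rho_n\in[-1,1]$. There is $c>0$ such that*
$$\liminf_{n\to\infty}\ \inf_{\widehat H_n}\ \sup_{\theta\in\mathcal O\times\{\rho_n\}}\mathbb P_\theta\big(|\widehat H_n-H|\ge c\,v_n(\theta)\big)\ge\frac14,$$
*where the infimum is over all estimators. The same holds for $\eta$ with the rate $v_n\log n$.*

### 3.3. Construction of the estimator

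As in [4], we take $n$ to be a power of two. Let $c_0=\min\{H_-/2,(1-2H_+)/4\}$, and let $m$ be the largest power of two not exceeding $n^{c_0}$. Thus
$$m\le n^{H/2},\qquad m^4\le n^{1-2H}. \tag{7}$$

**Energy levels.** Block $l$ is the interval $(s_{l-1},s_l]$, where $s_l=lm/n$. Put
$$\widehat Y_l=\log\Big(\frac nm\sum_{T_j\subset\text{block }l}(\Delta_jS)^2\Big),\qquad \Delta_j\check B=e^{-\widehat Y_{l-1}/2}\Delta_jS\quad\text{for }T_j\subset\text{block }l,\ l\ge2.$$
Let $h\in[m/n,1/m]$ be dyadic and $I_k=((k-1)h,kh]$. For $1\le k<1/h$, let $D_k^h$ be the average of the $\widehat Y_l$ over $I_{k+1}$ minus their average over $I_k$. Let $b_k=h^{-1/2}\sum_{T_j\subset I_{k+1}}\Delta_j\check B$. The energy levels are
$$Q_h=\Big(h\sum_k(D_k^h)^2,\ \ 2h\sum_k(D_k^{2h})^2,\ \ h\sum_kD_k^hb_k\Big).$$

If $\widehat Y_l$ were the block average of $Y$, then $D_k^h$ would equal $d_k=\int_0^1g_k^\theta\,dW$, where
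$$g_k^\theta(r)=\eta h^{H-1/2}g_H\Big(\frac rh-k+1\Big),\qquad g_H(z)=\frac{(2-z)_+^\alpha-2(1-z)_+^\alpha+(-z)_+^\alpha}{\Gamma(\alpha+1)}.$$
With $\kappa_H=\int_{\mathbb R}g_H^2$, the noise-free approximation of the mean of $Q_h$ is
$$\mathcal M_h^0(\theta)=\Big(\kappa_H\eta^2h^{2H},\ \ \kappa_H\eta^2(2h)^{2H},\ \ \frac{\rho\eta h^H}{\Gamma(\alpha+2)}\Big).$$

We also need an exact mean. Fix a smooth compactly supported function $\log^\flat$ equal to $\log$ on $[1/2,2]$. Let $Q_h^\flat$ be $Q_h$ with every $\widehat Y_l$ replaced by
$$\widehat Y_l^\flat=Y_{s_{l-1}}+\log^\flat\big(e^{\widehat Y_l-Y_{s_{l-1}}}\big).$$
Set $\mathcal M_h(\theta)=\mathbb E_\theta Q_h^\flat$. This is a known deterministic function, and it does not depend on $\mu$.

**Recovering the Brownian motion.** Take a trial value $\vartheta=(H',\eta',\rho')\in\mathcal D$ and windows $w_i=\min(\lfloor i/2\rfloor,n/m)$. Start from $\Delta_j\widehat B=0$ and $\widehat X_j=0$ for $j\le m$. For $i\ge m$, define recursively
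$$\begin{aligned}\widehat X_i&=\eta'\rho'\sum_{j\le i}K_{H'}(t_i-t_{j-1})\Delta_j\widehat B,\\ A_i&=\log\Big(\frac n{w_i}\sum_{i-w_i<j\le i}(\Delta_jS)^2e^{-\widehat X_{j-1}}\Big),\\ \Delta_{i+1}\widehat B&=e^{-(A_i+\widehat X_i)/2}\Delta_{i+1}S.\end{aligned} \tag{8}$$

**Hedging.** The hedge $\mathcal P_h(\vartheta)\in\mathbb R^3$ has first and third components
$$h\rho'^2\sum_k\sum_{i\ne j}g_k^\vartheta(t_i)g_k^\vartheta(t_j)\Delta_i\widehat B\,\Delta_j\widehat B,\qquad \sqrt h\,\rho'\sum_k\sum_{i\ne j,\ T_j\subset I_{k+1}}g_k^\vartheta(t_i)\Delta_i\widehat B\,\Delta_j\check B.$$
Its second component is the first one at scale $2h$.

**The estimator.** Let $\mathcal G\subset\mathcal D$ be a regular grid of mesh $1/n$, and let $\mathcal N_h(H)=\operatorname{diag}(h^{-2H},h^{-2H},h^{-H})$. Define the update $\mathcal U_h(\vartheta)$ as a minimiser of
$$\bar\theta\longmapsto\big|\mathcal N_h(H')\big(Q_h-\mathcal P_h(\vartheta)-\mathcal M_h(\bar\theta)\big)\big|$$
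over the points $\bar\theta\in\mathcal G$ with $|\bar\theta-\vartheta|\le1/\log n$. Then proceed as follows.

1. Solve the explicit system $\mathcal M^0_{1/m}(\cdot)=Q_{1/m}$ in $(0,1/2)\times(0,\infty)\times\mathbb R$. Let $\theta^{(0)}$ be the nearest point of $\mathcal G$, or any point if there is no solution.
2. Apply $\mathcal U_{1/m}$ to $\theta^{(0)}$ a total of $\lceil4/c_0\rceil$ times, and call the result $\widetilde\theta$.
3. Run (8) with $\vartheta=\widetilde\theta$ and put $\widehat\epsilon=|A_n-A_{n/2}|+n^{-\widetilde H}$. Let $\widehat h$ be the dyadic number in $[m/n,1/m]$ closest to $(n\widehat\epsilon^{\,2})^{-1/(2\widetilde H+1)}$.
4. Set $(\widehat H,\widehat\eta,\widehat\rho)=\mathcal U_{\widehat h}(\widetilde\theta)$.

**Theorem 4.** *The variables*
$$\frac{\widehat H-H}{v_n(\theta)},\qquad\frac{\widehat\rho-\rho}{v_n(\theta)},\qquad\frac{\widehat\eta-\eta}{v_n(\theta)\log n},\qquad\log\frac{\widehat\epsilon}{\epsilon_n}$$
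*are bounded in $\mathbb P_\theta$-probability as $n\to\infty$, uniformly over $\theta\in\mathcal D$ and $\mu\in\mathbb R$.*

## 4. Discussion

- **About the rates.** In (3) the volatility is a function of a linear filter of $S$, and the sampling errors average out. In (2) with $|\rho|=1$ it is a function of a linear filter of $B=\int dS/\sigma$. Heuristically, sampled prices determine $B$ only up to an error $n^{-H}$, which acts as a second Brownian factor. This explains why $n^{-H}$ is added to $\bar\rho$ in $\epsilon_n$.

- **About the new exponent.** The exponent $(1+4H^2)/(4H+2)$ tends to $1/2$ at both ends of $(0,1/2)$. Its minimum is $\sqrt2-1$, at $H=(\sqrt2-1)/2$. By contrast, $1/(4H+2)$ decreases to $1/4$.

- **About mean reversion.** In (3), even $\lambda$ and $\kappa$ are estimated at the rate $n^{-1/2}$ on a fixed time interval. The matrix $I_n(\widetilde\theta_n)$ gives feasible confidence regions.

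- **Testing for an exogenous factor.** In (2), reject $|\rho|=1$ when $n^{\widehat H}\widehat\epsilon$ exceeds a constant. By Theorem 4, a large constant makes the asymptotic level as small as desired, and the power tends to one when $n^{2H}(1-\rho^2)\to\infty$. We do not claim that this test is optimal.

- **Model choice.** The faster rates use the parametric form of the feedback. As in [4], the observed process has no drift, jumps or measurement noise. In (2) we use the Riemann–Liouville version of fractional Brownian motion, as in [1]. For that model we determine the rate but not the efficiency constant, and the estimator is not tuned for finite samples.

## 5. Proof of Theorems 1 and 2

### 5.1. Outline and completion of proof

We need three propositions.

**Proposition 5.** *Almost surely under $\mathbb P_\theta$, the matrix $I$ is invertible and $V^\vartheta\not\equiv V$ for all $\vartheta\ne\theta$.*

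**Proposition 6.** *Let the true parameter be any sequence $\theta_n\in\Theta$. Then*
$$\sup_{\vartheta\in\Theta}\Big|\Psi_n(\vartheta,\cdot)-\int_0^\cdot(V-V^\vartheta)\Big|_2=O_{\mathbb P}(n^{-1/2}).$$
*If $\vartheta_n\in\Theta$ is random and $\vartheta_n-\theta_n=O_{\mathbb P}(n^{-1/2})$, then*
$$I_n(\vartheta_n)=I+o_{\mathbb P}(1),\qquad\mathcal S_n(\vartheta_n)=M_n-I\sqrt n(\vartheta_n-\theta_n)+o_{\mathbb P}(1).$$

**Proposition 7.** *Let $\theta_s=\theta+sv/\sqrt n$. Let $\phi_s$, $s\in[0,1]$, be statistics that are continuously differentiable in $s$, with $|\phi_s|+|\dot\phi_s|\le C$. Uniformly over such families,*
$$\mathbb E_{\theta_1}\phi_1-\mathbb E_{\theta_0}\phi_0=\int_0^1\mathbb E_{\theta_s}\big[\dot\phi_s+\phi_s\,v^\top M_n\big]\,ds+o(1).$$

Here $I$ and $M_n$ are always evaluated at the true parameter of the measure in question.

*Proof of Theorem 1.* The stable convergence of $M_n$ follows from the martingale limit theorem [17, Theorem 2.2.15]. Indeed, the conditional variances of its terms sum to a Riemann sum for $I$, their fourth moments sum to $O(1/n)$, and $\xi_i^2-1$ is uncorrelated with $\Delta_iB$.

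Define the statistic and the event
$$\ell_s=s\,v^\top\mathcal S_n(\theta)-\frac{s^2}2v^\top I_n(\theta)v,\qquad E_R=\{|\mathcal S_n(\theta)|+|I_n(\theta)|\le R\}.$$
Under $\mathbb P_{\theta_s}$, Proposition 6 with $\vartheta_n=\theta$ gives $\dot\ell_s=v^\top M_n+o_{\mathbb P}(1)$. Apply Proposition 7 to $\phi_s=\phi\mathbf 1_{E_R}e^{-\ell_s}$, where $\phi$ is any statistic with $|\phi|\le1$. The integrand is $\phi_s(v^\top M_n-\dot\ell_s)$. It is bounded in $L^2$ and tends to zero in probability, uniformly in $\phi$.

Hence $\mathbf 1_{E_R}(e^{-\ell_1}\mathbb P^n_{\theta_1}-\mathbb P^n_\theta)$ tends to zero in total variation. Since $\mathbb P_\theta(E_R)$ is close to one for large $R$, the log-likelihood ratio is $\ell_1+o_{\mathbb P}(1)$. Propositions 5 and 6 complete the proof. ∎

*Proof of Theorem 2.* By Proposition 5, the smooth map $\vartheta\mapsto\int_0^\cdot(V-V^\vartheta)\in L^2[0,1]$ vanishes only at $\theta$ and has an injective derivative there. By compactness, its norm is at least $c(\omega)|\vartheta-\theta|$ with $c(\omega)>0$. The first part of Proposition 6 therefore gives $\widetilde\theta_n-\theta=O_{\mathbb P}(n^{-1/2})$. The second part, with $\vartheta_n=\widetilde\theta_n$, gives the theorem. ∎

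### 5.2. Proof of Proposition 5

*Invertibility.* Put $\bar X=X-x$ and $k^0=k_\theta/\eta$. The components of $\nabla V$ are
$$2X\partial_H\bar X,\quad2X(k^0*dS),\quad-2X(k^0*\bar X),\quad2X(k^0*1),\quad2X,\quad1.$$
Since $\bar X=\eta k^0*dS+\kappa k^0*1$, their span contains, for each $\delta\in(0,1)$,
$$1,\quad\frac{\bar X}{\delta^H},\quad\frac{\bar X^2}{\delta^{2H}},\quad\frac{X(k^0*1)}{\delta^\alpha},\quad\frac{X(k^0*\bar X)}{\delta^{H+\alpha}},\quad\frac{X(\partial_H\bar X-\bar X\log\delta)}{\delta^H}.$$
Evaluate these functions at time $\delta t$ and let $\delta\to0$. We have $X_{\delta t}\to x\ne0$ and $\delta^{1-\alpha}k^0(\delta t)\to K_H(t)$. By Brownian scaling and (4), the six functions converge jointly in law, in $L^2[0,1]$, to nonzero multiples of
$$1,\quad N,\quad N^2,\quad t^\alpha,\quad K_H*N,\quad\partial_HN,\qquad\text{where }N=K_H*dB.$$

The Gram determinant of the limit lies in a finite sum of Wiener chaoses, and it is a continuous function of $(N,\partial_HN)$. On the Cameron–Martin path $dB=t\,dt$, the six functions span the same space as
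$$1,\quad t^{\alpha+1},\quad t^{2\alpha+2},\quad t^\alpha,\quad t^{2\alpha+1},\quad t^{\alpha+1}\log t,$$
which are linearly independent. This path belongs to the support of the Gaussian law, so the determinant is not almost surely zero. A nonconstant variable in a finite sum of chaoses has a density [22, Theorem 2.10.1]. The determinant is therefore almost surely nonzero.

If $I$ is singular, the Gram determinant vanishes for every $\delta$. By the portmanteau theorem, this event has probability zero.

*Identifiability.* Almost surely, $S$ is Hölder of every order below $1/2$. Its quadratic variation is strictly increasing, so it is Hölder of no order above $1/2$ on any interval.

The path $K_{H'}*dS$ is the fractional derivative of $S-S_0$ of order $1/2-H'$. Fractional derivatives and integrals shift Hölder exponents by their order [24, §3 and §13]. So this path is Hölder of every order below $H'$, and of no order above $H'$ on any interval. The same holds for $X^\vartheta$, because $X^\vartheta-\eta'K_{H'}*dS$ is $(H'+1/2)$-Hölder. These statements hold for all $\vartheta$ at once.

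Suppose $V^\vartheta\equiv V$. There is an interval on which neither $X$ nor $X^\vartheta$ vanishes. On it, each is a smooth function of the other, so $H'=H$. Thus $X^\vartheta=qX+f$ with $q=\eta'/\eta$ and $f\in C^\alpha$, and
$$(q^2-1)X^2+2qfX+f^2+\nu'-\nu\equiv0.$$
If $q\ne1$, completing the square shows that $X$ is $C^\alpha$ on some interval, which is impossible. So $q=1$. For the same reason $f\equiv0$, and then $\nu'=\nu$ and $x'=x$. Finally,
$$K_H*\big(\kappa'-\kappa-(\lambda'-\lambda)\bar X\big)\equiv0.$$
Fractional integration is injective and $\bar X$ is not constant, so $\lambda'=\lambda$ and $\kappa'=\kappa$. ∎

### 5.3. Proof of Proposition 6

*Step 1: discretisation.* Let $k=k_\vartheta$, $\bar r=\lceil nr\rceil/n$ and $k^\pm(t,r)=k(t-\bar r)\pm k(t-r)$. Then
$$\widehat X_t^\vartheta-X_t^\vartheta=\int k^-(t,r)\,dS_r,\qquad\widehat X_t^\vartheta+X_t^\vartheta=2f_\vartheta(t)+\int k^+(t,r)\,dS_r.$$
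By (5), for $r\in T_j$,
$$|k^-(\cdot,r)|_{L^2(T_i)}\le Cn^{-\gamma}(1+|i-j|)^{\gamma-3/2},\qquad|k^+|_{L^2(T_i\times[0,1])}\le Cn^{-1/2}. \tag{9}$$
The first bound is summable in $i$. Itô's product formula and the stochastic Fubini theorem give
$$\int_0^T(\widehat V^\vartheta-V^\vartheta)=2\int L(r)\,dS_r+\iint_{r\ne r'}G(r,r')\,dS_r\,dS_{r'}+\int G(r,r)V_r\,dr,$$
where
$$L(r)=\int_0^Tf_\vartheta(t)k^-(t,r)\,dt,\qquad G(r,r')=\int_0^Tk^-(t,r)k^+(t,r')\,dt.$$

Apply Cauchy–Schwarz on each cell and use (9). This gives $|L(r)|+|G(r,\cdot)|_2\le Cn^{-1/2-\gamma}$. On the diagonal there is an exact cancellation:
$$G(r,r)=\int_0^T\big(k(t-\bar r)^2-k(t-r)^2\big)\,dt=-\int_{T-\bar r}^{T-r}k^2.$$
Hence $\int|G(r,r)|\,dr\le|k|_2^2/n$.

The same bounds hold for derivatives in $\vartheta$. By (4), its Hilbert-valued version, and Sobolev's embedding on $\Theta$ with $p>6$,
$$\sup_T\Big\|\sup_\vartheta\Big|\int_0^T(\widehat V^\vartheta-V^\vartheta)\Big|\Big\|_p\le Cn^{-1/2-\gamma},\qquad\Big\|\sup_\vartheta|\nabla^j(\widehat X^\vartheta-X^\vartheta)|_2\Big\|_p\le Cn^{-\gamma}\quad(j=0,1). \tag{10}$$

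*Step 2: realised variance.* The variables $(\Delta_iS)^2-\int_{T_i}V-n^{-1}V_{t_{i-1}}(\xi_i^2-1)$ are martingale differences of order $n^{-1-\gamma}$ in $L^2$. Put $N_n(T)=n^{-1/2}\sum_{t_i\le T}V_{t_{i-1}}(\xi_i^2-1)$. By (10),
$$\sqrt n\,\Psi_n(\vartheta,T)=N_n(T)+\sqrt n\int_0^T(V-V^\vartheta)+\mathrm{err}(\vartheta,T),\qquad\sup_T\Big\|\sup_\vartheta|\mathrm{err}|\Big\|_2\le Cn^{-\gamma}. \tag{11}$$
This proves the first claim.

*Step 3: the weights.* Let $g=\nabla V/(2V^2)$. The weight $\widehat g^\vartheta$ is affine in $\nabla\widehat X^\vartheta$, with coefficients that are bounded Lipschitz functions of $(\nu',\widehat X^\vartheta)$. So (10) gives
$$|\widehat g^{\vartheta_n}-g|_2+\int_0^1|\nabla\widehat V^{\vartheta_n}-\nabla V|=O_{\mathbb P}(n^{-\gamma}).$$
Also $\|\mathsf m(g)_t-g_t\|_4$ is bounded, and tends to zero uniformly for $t\ge1/\log n$. The claim on $I_n$ follows.

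For $\Phi$ of bounded variation, integration by parts gives
$$\Big|\int\mathsf m(g)\,d\Phi\Big|\le2\log n\,|g|_2\big(|\Phi(1)|+|\Phi|_2\big),$$
for any square-integrable $g$. In $\mathcal S_n(\vartheta_n)$ we may therefore replace $\widehat g^{\vartheta_n}$ by $g$ and discard the error in (11). By Taylor's formula, the middle term of (11) contributes $-I\sqrt n(\vartheta_n-\theta_n)+o_{\mathbb P}(1)$.

In $\int\mathsf m(g)\,dN_n$, replacing $\mathsf m(g)_{t_i}$ by $\mathsf m(g)_{t_{i-1}}$ costs $O_{\mathbb P}(n^{-1/2}\log n)$. The result differs from $M_n$ by a martingale whose variance tends to zero. ∎

### 5.4. Proof of Proposition 7

We apply Lemma 12 with one direction per cell: $\partial_i$ is the derivative for the shift $dB\mapsto dB+z\sqrt n\mathbf 1_{T_i}dt$. In this proof only, a dot denotes the derivative in $\theta$ in the direction $v$, with $B$ fixed. The factor $n^{-1/2}$ is restored at the end.

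*The shift.* On $T_i$ put
$$d\Sigma^\sharp_t=\sqrt n\,\sigma_t\,dt+\partial_i\sigma_t\,dB_t,\qquad A_i=\sqrt n\int_{T_i}d\Sigma^\sharp=\sqrt n\,\partial_i\Delta_iS,\qquad\Pi_i^2=n\int_{T_i}(\mathbb E_iX_t)^2dt.$$
Let $\sigma_-=\min_\Theta\sqrt\nu$. Let $\iota$ be smooth and bounded, with bounded derivative, and equal to $1/z$ for $z\ge\sigma_-/2$. Consider the decreasing events
$$\Omega_i=\{A_j\ge\sigma_-/2\text{ for }j<i,\ \ \Pi_j\le n^{\gamma/2}\text{ for }j\le i\}\in\mathcal F_{t_{i-1}}.$$
Define recursively, for $t\in T_i$,
$$P_t=\dot\sigma_t+\sum_{j<i}u_j\partial_j\sigma_t,\qquad J_i=\sqrt n\int_{T_i}P\,dB,\qquad u_i=-\mathbf 1_{\Omega_i}\iota(A_i)J_i,\qquad d\Sigma=P\,dB+u_i\,d\Sigma^\sharp.$$
By induction, these variables have all moments. The total derivative of $\Delta_iS$ along the parameter change and the shift is $\int_{T_i}d\Sigma$. It vanishes on $\Omega_i\cap\{A_i\ge\sigma_-/2\}$.

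Let $a=v^\top\nabla V/(2\sigma)$. Differentiating $\sigma=\varsigma(f_\theta+k_\theta*dS)$ gives, for $t\in T_i$,
$$P_t=a_t+\varsigma'(X_t)\Big(b_t+\int_{t_{i-1}}^tk(t-r)P_r\,dB_r\Big),\qquad b_t=\sum_{j<i}\int_{T_j}k(t-r)\,d\Sigma_r. \tag{12}$$

*The past contributes little.* Fix $p\geq 2$ and let $\mathcal B=\max_i\sup_{t\in T_i}\|\mathbf 1_{\Omega_i}b_t\|_p$. The kernel has $L^2$ norm $O(n^{-\gamma})$ on $(0,1/n)$. So (12) gives $\|\mathbf 1_{\Omega_i}P_t\|_p\le C(1+\mathcal B)$.

On a cell $T_j$, write $[U]_q^2=n\int_{T_j}\|U_t\|_{q,j}^2\,dt$. The conditional BDG inequality gives
$$\Big[\int_{t_{j-1}}^\cdot k(\cdot-r)U_r\,dB_r\Big]_q\le Cn^{-\gamma}[U]_q.$$
Apply this to $X_t=\mathbb E_jX_t+\int_{t_{j-1}}^tk(t-r)\sigma_r\,dB_r$ and to (12). We obtain
$$[\sigma]_q\le C(1+\Pi_j),\qquad\|u_j\|_{q,j}\le C\mathbf 1_{\Omega_j}[P]_q\le C\mathbf 1_{\Omega_j}\big([a]_q+[b]_2\big),$$
where we used that $b$ is $\mathcal F_{t_{j-1}}$-measurable on $T_j$.

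For deterministic $\psi$,
$$\Big\|\int_{T_j}\psi\,d\Sigma^\sharp\Big\|_{q,j}\le C|\psi|_{L^2(T_j)}\Big([\sigma]_q+\sup_{t\in T_j}\|\partial_jX_t\|_{q,j}\Big).$$
Taking $\psi=k(t-\cdot)$ shows that the supremum is at most $Cn^{-\gamma}[\sigma]_q$. The conditional Hölder inequality with $q=2p$ now yields
$$\Big\|\mathbf 1_{\Omega_j}\int_{T_j}\psi\,d\Sigma\Big\|_p\le Cn^{\gamma/2}|\psi|_{L^2(T_j)}(1+\mathcal B).$$

On $\Omega_i$ we have $\int_{T_j}d\Sigma=0$ for all $j<i$. In the $j$th term of $b_t$ we may thus replace the kernel by $\psi(r)=k(t-r)-k(t-t_{j-1})$. Its norm on $T_j$ is at most $Cn^{-\gamma}(i-j)^{\gamma-3/2}$. Summing over $j$ gives $\mathcal B\le Cn^{-\gamma/2}(1+\mathcal B)$. Hence $\mathcal B\le Cn^{-\gamma/2}$ for every $p$.

*The divergence.* The following estimates hold in every $L^p$, on $\Omega_i$ and for $t\in T_i$. First, (12) gives $P_t=a_{t_{i-1}}+O(n^{-\gamma/2})$.

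Next, $\partial_iX_t$, $\partial_i^2X_t$ and $\partial_i\nabla X_t$ are integrals over $(t_{i-1},t)$ of $k$ or $\nabla k$, against $\sqrt n\,dr$ or $dB$, with integrands bounded in $L^p$. They are therefore $O(n^{-\gamma})$, and so is $\partial_ia_t$. Differentiating (12), in which $\partial_ib_t=0$, gives $\partial_iP_t=O(n^{-\gamma})$. Thus, up to $O(n^{-\gamma/2})$,
$$A_i=\sigma_{t_{i-1}},\qquad\partial_iA_i=0,\qquad J_i=a_{t_{i-1}}\xi_i,\qquad\partial_iJ_i=a_{t_{i-1}}.$$
It follows that
$$u_i\xi_i-\partial_iu_i=-\mathbf 1_{\Omega_i}\frac{a_{t_{i-1}}}{\sigma_{t_{i-1}}}(\xi_i^2-1)+O(n^{-\gamma/2}),$$
and the remainders are martingale differences.

Apply Lemma 12 to $n^{-1/2}u_i$, with
$$\Xi=\max_i\max\big(n^{-\gamma/2}\Pi_i,\ 2|A_i-\sigma_{t_{i-1}}|/\sigma_-\big).$$
By Markov's inequality, $\Xi\le1/2$ with overwhelming probability. The sum of the divergences is $-v^\top M_n+o(1)$ in $L^2$, which proves the proposition. ∎

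## 6. Proof of Theorem 3

### 6.1. Outline of the proof

Fix an interior point $(H_0,\eta_0)\in\mathcal O$ and $\rho=\rho_n$. Let $h=h_n$, $\epsilon=\epsilon_n$ and $v_n$ be evaluated there. For $b\in(0,1)$ and $s\in[0,1]$, set
$$H_s=H_0+sbv_n,\qquad\eta_s=\eta_0h^{-sbv_n}.$$
Along this curve, $\eta_s$, $n^{H_s}$ and $h^{H_s}$ vary by factors tending to one. We drop the index $s$, and dots are derivatives in $s$.

We construct a shift as in Lemma 12 such that
$$\|\delta_i\|_2\le Cb\,v_nh^H, \tag{13}$$
with $C$ independent of $b$ and $s$. By (6), $\|\sum_i\delta_i\|_2\le Cb$. For small $b$ and large $n$, the probabilities of any observable event at $s=0$ and $s=1$ then differ by at most $1/2$. The two values of $H$ differ by $bv_n$, and those of $\eta$ by at least $cbv_n\log n$. The two-point argument gives the theorem.

### 6.2. Three directions in each cell

Let $e_{i,0}=\sqrt n\mathbf 1_{T_i}$ and
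$$e_{i,1}(t)=\sqrt n\,\mathsf P(nt-i+1)\mathbf 1_{T_i}(t),\qquad\mathsf P(z)=\sqrt5\,(6z^2-6z+1).$$
Directions $0$ and $1$ shift $dB$ by $e_{i,0}\,dt$ and $e_{i,1}\,dt$. Direction $2$ shifts $dB^\perp$ by $e_{i,0}\,dt$. These directions are orthonormal. Within a fixed cell we write $\partial_a$ for $\partial_{i,a}$. The functions $k_a(t)=\partial_aY_t$ are deterministic and are $O(n^{-H})$ on $T_i$.

For $t\in T_i$ let
$$y_t=\tfrac12(Y_t-Y_{t_{i-1}}),\qquad p_t=\mathbb E_iy_t,\qquad\Pi_i=\int_{T_i}|p'_t|\,dt\ \ge\ \sup_{T_i}|p|.$$
Since $\|p'_t\|_q\le C(t-t_{i-1})^{H-1}$, we have $\|\Pi_i\|_q\le Cn^{-H}$. Define
$$\widetilde y_t=y_t-p_t\mathbf 1_{\{\Pi_i>n^{-H/2}\}},\qquad G_i=\sqrt n\int_{T_i}e^{\widetilde y_t}\,dB_t.$$
When $\Pi_i\le n^{-H/2}$, the variable $G_i$ equals $G_i^\circ=\sqrt n\,\Delta_iS/\sigma_{t_{i-1}}$.

Given $\mathcal F_{t_{i-1}}$, the process $\widetilde y$ is Gaussian, with mean $O(n^{-H/2})$ and standard deviation $O(n^{-H})$. Moreover,
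$$\partial_aG_i=\mathbf 1_{\{a\le1\}}\sqrt n\int_{T_i}e^{\widetilde y}e_{i,a}\,dt+\frac{\sqrt n}2\int_{T_i}k_ae^{\widetilde y}\,dB.$$
So, in every norm $\|\cdot\|_{q,i}$ and with deterministic constants,
$$\begin{gathered}\partial_0G_i-1=O(n^{-H/2}),\qquad\partial_1G_i=O(n^{-H/2}),\qquad\partial_2G_i=O(\bar\rho n^{-H}),\\ \partial_0G_i-\mathbb E_i\partial_0G_i=O(n^{-H}),\qquad\partial_0\partial_aG_i=O(n^{-H}).\end{gathered} \tag{14}$$

We need one second derivative more precisely:
$$\partial_0\partial_1G_i=\frac{\sqrt n}2\int_{T_i}(k_0e_{i,1}+k_1e_{i,0})\,dt+O(n^{-3H/2}).$$
Since $\mathsf P(z)=\mathsf P(1-z)$, the first term equals $\eta\rho n^{-H}\int_0^1z^\alpha\mathsf P(z)\,dz/\Gamma(\alpha+1)$. Computing the integral gives
$$\partial_0\partial_1G_i=-\eta\rho\beta n^{-H}+O(n^{-3H/2}),\qquad\beta=\frac{\sqrt5\,\alpha(1-\alpha)}{\Gamma(\alpha+4)}>0. \tag{15}$$
Roughness enters here, since $\beta$ vanishes at $H=1/2$.

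### 6.3. The feedback control

Let $\Lambda\ge1$ be a constant to be chosen. Until then, constants do not depend on $\Lambda$. Coefficients $u_{i,a}$ shift $dW$ by $U\,dt$, where
$$U=\sum_i\big((\rho u_{i,0}+\bar\rho u_{i,2})e_{i,0}+\rho u_{i,1}e_{i,1}\big).$$
Suppose that they have been defined on the first $i-1$ cells. For $t\in T_i$ put
$$Z_t=\dot Y_t+\eta\int_0^{t_{i-1}}K_H(t-r)U_r\,dr,\qquad z_i=Z_{t_{i-1}+},\qquad J_i=\frac{\sqrt n}2\int_{T_i}Z_te^{\widetilde y_t}\,dB_t.$$
Let $\iota$ be smooth, compactly supported and equal to $1/z$ on $[1/2,2]$. Define
$$u_{i,1}=-\Lambda z_i\xi_i,\qquad u_{i,2}=-\Lambda z_i,\qquad u_{i,0}=-\iota(\partial_0G_i)\big(J_i+u_{i,1}\partial_1G_i+u_{i,2}\partial_2G_i\big).$$

Take $\Xi=\max_i\max(n^{H/2}\Pi_i,\,2|\partial_{i,0}G_i^\circ-1|)$, which is at most $1/2$ with overwhelming probability. On $\{\Xi\le1\}$, the total derivative of $\Delta_iS$ is
$$n^{-1/2}\sigma_{t_{i-1}}\Big(J_i+\sum_au_{i,a}\partial_aG_i\Big)=0,$$
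as Lemma 12 requires.

Set $\mathcal Z_i^2=z_i^2+n\int_{T_i}\mathbb E_iZ_t^2\,dt$ and $\mathcal Z=\sup_t\|Z_t\|_2$. Given $\mathcal F_{t_{i-1}}$, the variable $Z_t$ is a constant plus a Wiener integral. Hence $\|Z_t\|_{q,i}+|\partial_0Z_t|\le C\|Z_t\|_{2,i}$. With (14), this gives
$$\|J_i\|_{q,i}+\|\partial_0J_i\|_{q,i}\le C\mathcal Z_i,\qquad\|u_{i,a}\|_{q,i}+\|\partial_au_{i,a}\|_{q,i}\le C\Lambda\mathcal Z_i. \tag{16}$$
In particular $\mathcal Z<\infty$ by induction, and $\|\delta_i\|_2\le C\Lambda\mathcal Z$. It remains to bound $\mathcal Z$.

We compute the conditional mean of $u_{i,0}$ term by term. Since $\mathbb E_iJ_i=0$, (14) and (16) give
$$|\mathbb E_i[\iota(\partial_0G_i)J_i]|\le Cn^{-H}\mathcal Z_i.$$
Gaussian integration by parts, (14) and (15) give
$$\mathbb E_i[\iota(\partial_0G_i)\,\xi_i\,\partial_1G_i]=\mathbb E_i\big[\partial_0\big(\iota(\partial_0G_i)\partial_1G_i\big)\big]=-\eta\rho\beta n^{-H}+O(n^{-3H/2}).$$
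Finally, $\mathbb E_i[\iota(\partial_0G_i)\partial_2G_i]=O(\bar\rho n^{-H})$.

Let $\omega=\eta\beta\rho^2n^{-H}+\bar\rho$, so that $c\epsilon\le\omega\le C\epsilon$. We have shown that $\mathbb E_iu_{i,1}=0$ and
$$\mathbb E_i[\rho u_{i,0}+\bar\rho u_{i,2}]=-\Lambda\omega(z_i+r_i),\qquad|r_i|\le C(\Lambda^{-1}+n^{-H/2})\mathcal Z_i.$$
Consequently
$$U=-\Lambda\omega\sqrt n\,(z_i+r_i)+U^*\quad\text{on }T_i,\qquad\Big\|\int\psi\,U^*\Big\|_2\le C\Lambda\mathcal Z|\psi|_2 \tag{17}$$
for deterministic $\psi$. The inequality holds because the coefficients of $U^*$ are martingale differences.

### 6.4. Completion of proof

Let $\bar Z=\dot Y+\eta K_H*U$, so that $z_i=\bar Z_{t_{i-1}}$. For $t\in T_i$, the kernel $K_H(t-\cdot)-K_H(t_{i-1}-\cdot)$ has $L^1$ norm $O(n^{-\alpha})$ and $L^2$ norm $O(n^{-H})$. So (17) gives
$$\|Z_t-\bar Z_t\|_2+\|\bar Z_t-z_i\|_2\le Cn^{-H}(bv_n\log n+\Lambda\mathcal Z). \tag{18}$$

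Put $\lambda=\eta\Lambda\omega\sqrt n\ge ch^{-\alpha}$, and $\varrho_t=\bar Z_t-z_i-r_i$ on $T_i$. By (17),
$$\bar Z+\lambda K_H*\bar Z=\dot Y+\lambda K_H*\varrho+\eta K_H*U^*.$$
The resolvent of $\lambda K_H$ is the Mittag-Leffler probability density $R(t)=\lambda t^{\alpha-1}E_{\alpha,\alpha}(-\lambda t^\alpha)$, whose Laplace transform is $\lambda/(z^\alpha+\lambda)$. Therefore
$$\bar Z=(\dot Y-R*\dot Y)+R*\varrho+\eta\lambda^{-1}R*U^*. \tag{19}$$

The first term is the convolution of $dW$ with a kernel whose Laplace transform is
$$-bv_n\eta\,\frac{\log(hz)}{z^\alpha+\lambda}.$$
On $\operatorname{Re}z=1$ we have $|z^\alpha+\lambda|^2\ge|z|^{2\alpha}+\lambda^2$. By Plancherel's identity, the variance of the first term at any $t\le1$ is at most
$$C(bv_n)^2\int_{\mathbb R}\frac{|\log(h+\mathrm ihu)|^2}{|u|^{2\alpha}+h^{-2\alpha}}\,du\le C(bv_n)^2h^{2H}.$$
The same calculation gives $|R/\lambda|_2\le Ch^H$, so the third term of (19) has norm at most $C\Lambda h^H\mathcal Z$. The second term has norm at most $\sup_t\|\varrho_t\|_2$.

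Combine these bounds with (18), and note that $n^{-H}\log n\le Ch^H$. We obtain
$$\mathcal Z\le Cb\,v_nh^H+C\big(\Lambda^{-1}+\Lambda n^{-H/2}+\Lambda h^H\big)\mathcal Z.$$
Choose $\Lambda$ large and then $n$ large. Since $h\to0$, the last term can be absorbed, and $\mathcal Z\le Cbv_nh^H$. This proves (13). ∎

## 7. Proof of Theorem 4

### 7.1. Outline and completion of proof

Write $\epsilon=\epsilon_n$, $\mathcal N=\mathcal N_h(H)$, $\mathsf d=|\vartheta-\theta|$ and $\tau=(nh^{2H+1})^{-1/2}$. Thus $\tau=\epsilon$ at $h=h_n$, and $\tau\le n^{-H}$ at $h=1/m$. Define
$$X_i=\eta\sum_{j\le i}K_H(t_i-t_{j-1})\Delta_jW,\qquad\zeta_t=Y_t-\mu-X_{i-1}\ \ (t\in T_i),\qquad a_t=e^{\zeta_t/2}.$$
Then $\|a_t-1\|_p\le Cn^{-H}$. Let $\mathcal P_h^\circ$ be the hedge computed with $\vartheta=\theta$, with $\int a\,dB$ in place of $\widehat B$, and with $\widehat Y^\flat$ in place of $\widehat Y$.

**Proposition 8.** *For each $\vartheta\in\mathcal D$ there is an adapted process $\widehat a$, bounded in every $L^p$, such that*
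$$\int_0^1\|\widehat a_t-a_t\|_p^2\,dt\le Cn^{-c}(\epsilon+\mathsf d)^2.$$
*With overwhelming probability, $\Delta_i\widehat B=\int_{T_i}\widehat a\,dB$ for all $i$, and*
$$|A_n-A_{n/2}-\bar\rho N-N'|\le m^{1/8}\mathsf d+n^{-c}\epsilon.$$
*Here $N$ is centred Gaussian with variance in $[c,C]$, $\|N'\|_2\le Cn^{-H}$, and neither variable depends on $\vartheta$.*

**Proposition 9.** *For dyadic $h\in[m/n,1/m]$,*
$$\|\mathcal N(Q_h^\flat-\mathcal P_h^\circ-\mathcal M_h(\theta))\|_2\le C\sqrt h\,(\epsilon+\tau+\tau^2),\qquad\|\mathcal N\mathcal P_h^\circ\|_2\le C\sqrt h.$$
*With overwhelming probability, for all such $h$ and all $\vartheta\in\mathcal G$ with $\mathsf d\le1/\log n$,*
$$Q_h=Q_h^\flat,\qquad|\mathcal N(\mathcal P_h(\vartheta)-\mathcal P_h^\circ)|\le\sqrt h\,(m^{1/8}\mathsf d+\epsilon).$$

Put $\operatorname{dist}(\vartheta,\theta)=|H'-H|+|\rho'-\rho|+|\eta'-\eta|/\log n$.

**Proposition 10.** *Suppose also that $\tau\le\log n$. Then $|\mathcal N(\mathcal M_h-\mathcal M_h^0)(\theta)|\le C(n^{-c}+\tau+\tau^2)$. If $\mathsf d\le2/\log n$, then*
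$$c\operatorname{dist}(\vartheta,\theta)\le|\mathcal N(\mathcal M_h(\vartheta)-\mathcal M_h(\theta))|\le C\,\mathsf d\log n.$$

*Proof of Theorem 4.* Propositions 9 and 10 at $h=1/m$ give $\mathcal N(Q_h-\mathcal M_h^0(\theta))=O_{\mathbb P}(n^{-c})$. Hence $\theta^{(0)}-\theta=O_{\mathbb P}(n^{-c}\log n)$.

Suppose that $\vartheta\in\mathcal G$, $\mathsf d\le1/(2\log n)$ and $\tau\le\log n$. The grid point nearest to $\theta$ then competes in the definition of $\mathcal U_h(\vartheta)$, and $\mathcal N_h(H')$ is comparable to $\mathcal N$. On the event of Proposition 9, Proposition 10 yields
$$\operatorname{dist}(\mathcal U_h(\vartheta),\theta)\le C|\mathcal N(Q_h^\flat-\mathcal P_h^\circ-\mathcal M_h(\theta))|+C\sqrt h\,(m^{1/8}\mathsf d+\epsilon)+\frac{C\log n}n. \tag{20}$$
This holds for all such $\vartheta$ at once, and so for random $\vartheta$.

At $h=1/m$, the first term is at most $m^{-1/2}\epsilon\log n$ with probability tending to one. Then (20) gives
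$$|\mathcal U_{1/m}(\vartheta)-\theta|\le m^{-1/4}(\mathsf d+\epsilon).$$
After $\lceil4/c_0\rceil$ iterations, $|\widetilde\theta-\theta|\le3m^{-1/4}\epsilon$.

The event of Proposition 8 holds simultaneously at the $O(n^3)$ points of $\mathcal G$. At $\widetilde\theta$ it gives
$$A_n-A_{n/2}=\bar\rho N+O_{\mathbb P}(n^{-H})+o_{\mathbb P}(\epsilon).$$
The variables $N$ and $1/N$ are tight, and $n^{\widetilde H-H}\to1$. Hence $\log(\widehat\epsilon/\epsilon)$ is tight, and so is $\log(\widehat h/h_n)$.

Outside an event of arbitrarily small probability, $\widehat h$ is therefore one of a bounded number of deterministic dyadic values comparable to $h_n$. At each of them, $\tau$ is comparable to $\epsilon\le2$. By (20), Proposition 9 and (6), the final error is $O_{\mathbb P}(\epsilon\sqrt{h_n})=O_{\mathbb P}(v_n)$. Every bound is uniform in $\theta$ and $\mu$. ∎

### 7.2. Proof of Proposition 8

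Put $E_i=\widehat X_i-X_i$, $R_i=A_i+E_i-\mu$ and $\Gamma_j=n(\int_{T_j}a\,dB)^2$. The recursion (8) reads
$$R_i=\log\Big(\frac1{w_i}\sum_{i-w_i<j\le i}\Gamma_je^{E_i-E_{j-1}}\Big),\qquad\Delta_{i+1}\widehat B=e^{-R_i/2}\int_{T_{i+1}}a\,dB.$$
We analyse the modified recursion in which $R_i$ is replaced, in the second formula, by its truncation $\bar R_i$ to $[-1,1]$. Accordingly, let $\widehat a=e^{-\bar R_i/2}a$ on $T_{i+1}$ for $i\ge m$, and $\widehat a=0$ on $[0,t_m]$. If $\bar\Gamma_i$ is the average of the $\Gamma_j$ over the window, then
$$|\bar R_i|\le2|\bar\Gamma_i-1|+\max_{i-w_i<j\le i}|E_i-E_{j-1}|. \tag{21}$$

Let $\pi_i=(m/(i+1))^{1/2}+\epsilon+\mathsf d$ and fix a large $p$. We prove by induction that
$$\|\bar R_i\|_p\le Cn^{-c}\pi_i,\qquad i\ge m. \tag{22}$$
The induction step uses only $\|\bar R_l\|_p\le\pi_l$ for $m\le l<i$, so the constants do not grow. This hypothesis implies $\|\widehat a_r-1\|_p\le C\pi_l$ on $T_{l+1}$ for every $l<i$.

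*The first term of (21).* The variables $\Gamma_j-n\int_{T_j}a^2$ are martingale differences bounded in $L^p$. Also $a^2=1+\zeta+O(n^{-2H})$ in $L^p$. For $t\in T_j$, the Wiener kernel of $\zeta_t$ has norm at most $Cn^{-H}(1+|j-j'|)^{H-3/2}$ on $T_{j'}$. By Young's inequality, the window average of $\zeta$ is $O(n^{-H}w_i^{-1/2})$. With (7), this gives
$$\|\bar\Gamma_i-1\|_p\le C(w_i^{-1/2}+n^{-2H})\le Cn^{-c}\pi_i.$$

*The second term of (21).* For $r\in T_{l+1}$, let $q^\vartheta(r)=\eta'(K_{H'}(t_i-t_l)-K_{H'}(t_{j-1}-t_l))$. Then
$$E_i-E_{j-1}=\rho'\int q^\vartheta(\widehat a-1)\,dB+\int(\rho'q^\vartheta-\rho q^\theta)\,dB-\bar\rho\int q^\theta\,dB^\perp. \tag{23}$$
The kernels $K_{H'}$ and $\partial_{H'}K_{H'}$ satisfy (5), and $t_i-t_{j-1}\le1/m$. So $q^\vartheta$ and its gradient in $\vartheta$ have $L^2$ norm at most $Cm^{-\gamma}$. Since $j-1\ge i/2$, summing (5) also gives
$$\sum_{l<i}\frac m{l+1}\int_{T_{l+1}}(q^\vartheta)^2\le C\,\frac mi\,t_i^{2\gamma}\log n\le Cm^{-2\gamma}\pi_i^2\log n.$$
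The last inequality is immediate if $t_i\le1/m$. Otherwise it follows from $m/i\le m^2/n\le m^{-2}\epsilon^2$.

By (4), the $L^p$ norm of (23) is at most $Cm^{-\gamma}\pi_i\sqrt{\log n}$. The maximum over $j$ costs a factor $n^{1/p}$, which is absorbed when $p$ is large. This proves (22), with $c$ independent of $p$.

Since $\pi_i\le C$, the truncation is never active, with overwhelming probability. On that event the modified recursion coincides with (8). Summing the squares in (22) and using $m\log n/n\le n^{-c}\epsilon^2$ gives the bound on $\widehat a-a$.

Finally, $A_n-A_{n/2}=R_n-R_{n/2}-(E_n-E_{n/2})$. Use (23) with $i=n$ and $j-1=n/2$, in which case $c\le|q^\theta|_2\le C$. Set
$$N=\int q^\theta\,dB^\perp,\qquad N'=-\rho\int q^\theta(a-1)\,dB.$$
By (22) and the preceding summation, the remainder is $O(\mathsf d+n^{-c}\epsilon)$ in every $L^p$ on the event of no truncation. Markov's inequality completes the proof, after decreasing $c$. ∎

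### 7.3. Estimates on the blocks

In the rest of the proof, $D_k^h$, $\check B$ and $b_k$ are built from $\widehat Y^\flat$. On block $l$ put
$$y_t=Y_t-Y_{s_{l-1}},\qquad G_j=\sqrt n\int_{T_j}e^{y/2}\,dB,\qquad\bar G_l=\frac1m\sum_{T_j\subset\text{block }l}G_j^2.$$
The error of $\widehat Y_l^\flat$ relative to the block average of $Y$ is
$$e_l=\log^\flat(\bar G_l)-\frac nm\int_{\text{block }l}y_t\,dt.$$
Let $e_l^0$ be its value when $\eta=0$. For $l\ge2$ we have $d\check B=\check a\,dB$ on block $l$, with
$$\check a_t=\exp\big(\tfrac12(Y_t-Y_{s_{l-2}}-\log^\flat\bar G_{l-1})\big).$$

Let $\mathrm D$ be the Malliavin gradient, and let $\langle F\rangle_{l'}$ be the $L^4(\mathbb P)$ norm of $|\mathrm DF|_{L^2(\text{block }l')}$. In this subsection $(\rho,\bar\rho)$ may be any point of $[-1,1]^2$.

**Lemma 11.** *For $t$ in block $l$ and every $p$:*

1. $\|\bar G_l-1\|_p+\|\check a_t-1\|_p\le Cm^{-1/2}$.
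2. $\langle e_l\rangle_{l'}+\langle\check a_t\rangle_{l'}\le Cm^{-1/2}(1+|l-l'|)^{H-3/2}$.
3. *The difference $e_l-e_l^0$ is $O((m/n)^H\log^2n)$ in $L^p$. So are the first and second derivatives of $e_l$ and $\check a_t$ in $(H,\eta,\rho,\bar\rho)$.*
4. $|\mathbb Ee_l-\mathbb Ee_{l'}|\le C(m/n)^Hl^{H-1}$ *for $l'>l$.*

*Proof.* The Gaussian variable $y_t$ has standard deviation $O((m/n)^H)$, and $(m/n)^H\le m^{-1/2}$ by (7). The variables $G_j^2-n\int_{T_j}e^y$ are martingale differences. This gives (1).

For (2), write $\mathrm D\bar G_l=(2/m)\sum_jG_j\mathrm DG_j$, where
$$\mathrm D_rG_j=\sqrt n\,e^{y_r/2}\mathbf 1_{T_j}(r)\,(1,0)+\frac{\sqrt n}2\int_{T_j}e^{y_t/2}\,\mathrm D_ry_t\,dB_t.$$
The first terms have disjoint supports inside block $l$, so they contribute $O(m^{-1/2})$. For the second terms, use the Hilbert-valued BDG inequality and
$$\langle y_t\rangle_{l'}\le C(m/n)^H(1+|l-l'|)^{H-3/2}.$$
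The chain rule then gives (2).

The first two parameter derivatives of $y_t$ are adapted centred Gaussian variables with standard deviation $O((m/n)^H\log^2n)$. Every term in a derivative of $e_l$ or $\check a_t$ contains such a factor, for block $l$ or $l-1$. The BDG and Hölder inequalities give the derivative bounds in (3). Integrating in $\eta$ from zero bounds $e_l-e_l^0$.

For (4), shift time by $l'-l$ blocks. Then $e_l$ has the law of $e_{l'}$ with the contribution of the first $l'-l$ blocks to $y$ deleted. That contribution has standard deviation $O((m/n)^Hl^{H-1})$. Interpolate linearly between the two versions of $y$ and argue as for (3). ∎

Say that a family $(x_k)$ has *size* $A$ if
$$\max_k\|x_k\|_4\le CA,\qquad\max_{l'}\sum_k\langle x_k\rangle_{l'}\le CAL^{-1/2},\qquad\text{where }L=nh/m.$$
We use the Gaussian Poincaré inequality $\|F-\mathbb EF\|_p\le C\big\||\mathrm DF|_2\big\|_p$ for $p=2$ and $p=4$. There are $L/h$ blocks. So, for families of sizes $A$ and $A'$,
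$$\operatorname{Var}\Big(h\sum_kx_kx'_k\Big)\le C\,\frac Lh\big(hAA'L^{-1/2}\big)^2=Ch(AA')^2. \tag{24}$$

Let $\widetilde e_k=D_k^h-d_k$, which is a difference of two averages of $L$ variables $e_l$. We claim that
$$(d_k),\ (b_k),\ (\widetilde e_k)\quad\text{have sizes}\quad h^H,\quad1,\quad(nh)^{-1/2}=h^H\tau. \tag{25}$$
For $d_k$, this follows from $|g_H(z)|\le C(1+|z|)^{H-3/2}$. For $b_k$, Lemma 11 gives
$$\Big\langle\int_{\text{block }l}\check a\,dB\Big\rangle_{l'}\le C(m/n)^{1/2}(1+|l-l'|)^{H-3/2},$$
and we sum over $l$.

For $\widetilde e_k$, part (2) of the lemma gives $\sum_k\langle\widetilde e_k\rangle_{l'}\le Cm^{-1/2}L^{-1}$, as required. With the Poincaré and Young inequalities, it also gives $\|\widetilde e_k-\mathbb E\widetilde e_k\|_4\le C(mL)^{-1/2}$. Part (4) gives $|\mathbb E\widetilde e_k|\le C(m/n)^HL^{H-1}\le C(mL)^{-1/2}$. This proves (25).

### 7.4. Proof of Proposition 9

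By Lemma 11(1), $\widehat Y_l=\widehat Y_l^\flat$ for all $l$ with overwhelming probability. The second component of $Q_h$ is treated like the first, so we consider the first and third.

Expand $D_k^h=d_k+\widetilde e_k$. By (24) and (25), the terms containing $\widetilde e_k$ have standard deviation $O(\sqrt h(\tau+\tau^2))$ after normalisation by $\mathcal N$. For the remaining terms, Itô's formula gives
$$\begin{aligned}h^{1-2H}\sum_kd_k^2&=\iint_{r\ne r'}f_1\,dW_r\,dW_{r'}+\int f_1(r,r)\,dr,\\ h^{1-H}\sum_kd_kb_k&=\iint_{r\ne r'}f_3\,dW_r\,d\check B_{r'}+\rho\int f_3(r,r)\check a_r\,dr,\end{aligned} \tag{26}$$
where
$$f_1(r,r')=\eta^2\sum_kg_H\Big(\frac rh-k+1\Big)g_H\Big(\frac{r'}h-k+1\Big),\qquad f_3(r,r')=\eta\sum_kg_H\Big(\frac rh-k+1\Big)\mathbf 1_{I_{k+1}}(r').$$

Both kernels are bounded by $C(1+|r-r'|/h)^{H-3/2}$. The integral of $f^2$ in either variable is therefore $O(h)$. By Lemma 11(2) and the Poincaré inequality, the last term of (26) has variance $O(1/n)$, and $1/n\le h\tau^2$.

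The vector $\mathcal N\mathcal P_h^\circ$ consists of the double integrals in (26), with two changes.

- The kernel $f$ is replaced by the step function $\bar f$ equal to $f(t_i,t_j)\mathbf 1_{\{i\ne j\}}$ on $T_i\times T_j$. For $|z-z'|\le1$ we have $|g_H(z)-g_H(z')|\le C|z-z'|^\alpha(1+|z|)^{H-3/2}$. Hence $|f-\bar f|_2\le Cn^{-1/2}+C\sqrt h(nh)^{-\alpha}\le Cn^{-1/2}$.
- The differential $dW$ is replaced by $\rho a\,dB$. The difference is $\rho(1-a)\,dB+\bar\rho\,dB^\perp$, whose integrand is $O(\epsilon)$ in every $L^p$.

By (4), the two changes cost $O(n^{-1/2}+\epsilon\sqrt h)$. This proves the first bound. The second follows directly from (4).

If $\mathsf d\le1/\log n$, replacing $\theta$ by $\vartheta$ changes the normalised kernels by $O(\sqrt h\,\mathsf d\log n)$ in $L^2$. By Proposition 8 and (4), replacing $a$ by $\widehat a$ costs $O(\sqrt h\,n^{-c}(\epsilon+\mathsf d))$ in every $L^p$. Markov's inequality and a union bound over $h$ and $\vartheta\in\mathcal G$ give the last claim. ∎

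### 7.5. Proof of Proposition 10

Put $\nu'=\eta'h^{H'-H}$, which stays in a compact subset of $(0,\infty)$. Then
$$\mathcal N\mathcal M_h^0(\vartheta)=\big(\kappa_{H'}\nu'^2,\ \ 4^{H'}\kappa_{H'}\nu'^2,\ \ \rho'\nu'/\Gamma(H'+5/2)\big).$$
This map of $(H',\nu',\rho')$ is Lipschitz and has an explicit Lipschitz inverse. So the two-sided inequality holds for $\mathcal M_h^0$. It suffices to bound $\mathcal N(\mathcal M_h-\mathcal M_h^0)$ and to show that it is $Cn^{-c}$-Lipschitz on $\{\mathsf d\le2/\log n\}$. By (26), this difference consists of three kinds of terms.

*Boundary terms.* They arise from
$$h\sum_{1\le k<1/h}\int_{1-k}^\infty g_H^2=\kappa_H+O(h),\qquad\int f_3(r,r)\,dr=\frac{\eta(1-h)}{\Gamma(\alpha+2)}.$$
These terms and their derivatives are $O(h\log n)$.

*The term containing $\mathbb E\check a_r-1$.* By Lemma 11, it is $O(n^{-c})$, together with its first two derivatives in $(H,\eta,\rho,\bar\rho)$.

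*Noise terms.* These are averages over $k$ of
$$h^{-2H}\mathbb E[d_k\widetilde e_k],\qquad h^{-2H}\mathbb E[\widetilde e_k^{\,2}],\qquad h^{-H}\mathbb E[b_k\widetilde e_k].$$
They are $O(\tau+\tau^2)$ by (25), which proves the first claim.

To differentiate them, let $\widetilde e_k^{\,0}$ be built from the $e_l^0$. It is an even function of $(B,B^\perp)$, whereas $d_k$ is odd. So $\mathbb E[d_k\widetilde e_k]=\mathbb E[d_k(\widetilde e_k-\widetilde e_k^{\,0})]$. Every term in a first or second derivative of the three expectations now contains a factor controlled by Lemma 11(3). By Cauchy–Schwarz, these derivatives are at most $(m/(nh))^H$ times a power of $\log n$. The condition $\tau\le\log n$ gives $nh\ge n^H/\log^2n$, so they are $O(n^{-c})$ by (7).

It remains to impose $\bar\rho=\sqrt{1-\rho^2}$, which is not Lipschitz at $\rho=\pm1$. The terms of the last two kinds are even in $\bar\rho$, by the symmetry $B^\perp\mapsto-B^\perp$. An even $C^2$ function $F$ satisfies
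$$|F(u)-F(u')|\le\tfrac12\sup|F''|\,|u^2-u'^2|.$$
These terms are therefore $Cn^{-c}$-Lipschitz in $(H,\eta,\rho,\bar\rho^2)$, and hence in $\theta$. ∎

## Appendix A. Integration by parts along a curve of parameters

In each cell $T_i$, fix at most three orthonormal Cameron–Martin directions. Let $\xi_{i,a}$ be the corresponding standard Gaussian coordinates and $\partial_{i,a}$ the weak derivatives in them. Let $(\theta_s)_{0\le s\le1}$ be a smooth curve of parameters. A dot is the derivative in $s$ with the Brownian motions fixed. In both models, the vector of returns $F=(\Delta_iS)_{i\le n}$ is smooth in $s$ and in the $\xi_{i,a}$.

**Lemma 12.** *Suppose that for each $s$ there are $\mathcal F_{t_i}$-measurable variables $u_{i,a}$ and a variable $\Xi\ge0$ such that, uniformly in $s$:*

1. *the $L^2$ norms of $u_{i,a}$, $u_{i,a}\xi_{i,a}$ and $\partial_{i,a}u_{i,a}$, and the $L^4$ norms of $\dot\Xi$ and $\partial_{i,a}\Xi$, are bounded by a power of $n$;*
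2. *$\Xi\le1/2$ with overwhelming probability;*
3. *$\dot F+\sum_{i,a}u_{i,a}\partial_{i,a}F=0$ on $\{\Xi\le1\}$.*

*Then the variables $\delta_i=\sum_a(u_{i,a}\xi_{i,a}-\partial_{i,a}u_{i,a})$ are martingale differences. Moreover, uniformly over Borel functions $\phi_s$ that are continuously differentiable in $s$ with $|\phi_s|+|\dot\phi_s|\le C$,*
$$\mathbb E_{\theta_1}\phi_1(F)-\mathbb E_{\theta_0}\phi_0(F)=\int_0^1\mathbb E_{\theta_s}\Big[\dot\phi_s(F)-\phi_s(F)\sum_i\delta_i\Big]ds+o(1).$$

In both applications, $\Xi$ is a maximum of $2n$ norms of smooth variables whose derivatives have polynomially bounded moments. The condition on $\Xi$ in (1) thus follows from the chain rule for Lipschitz functions.

*Proof.* Gaussian integration by parts in $\xi_{i,a}$ gives $\mathbb E_i\delta_i=0$. Let $\chi=\chi_0(\Xi)$, where $\chi_0$ is smooth, equal to one on $[0,1/2]$ and to zero on $[1,\infty)$. Let $\phi$ be smooth and bounded, with bounded gradient. By (3) and integration by parts,
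$$\frac d{ds}\mathbb E[\phi(F)\chi]=\mathbb E[\phi(F)\dot\chi]-\sum_{i,a}\mathbb E[\chi u_{i,a}\partial_{i,a}\phi(F)]=\mathbb E\Big[\phi(F)\Big(\dot\chi+\sum_{i,a}u_{i,a}\partial_{i,a}\chi-\chi\sum_i\delta_i\Big)\Big].$$
Each $u_{i,a}$ is differentiated only in its own coordinate, so it may contain indicators of $\mathcal F_{t_{i-1}}$-events.

Once integrated in $s$, the identity involves no derivative of $\phi$. It therefore extends to bounded Borel functions, and then by the product rule to functions depending on $s$. The variables $1-\chi$, $\dot\chi$ and $\partial_{i,a}\chi$ vanish on $\{\Xi\le1/2\}$. By (1), (2) and Hölder's inequality, their total contribution is $o(1)$. ∎
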